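\documentclass[a4paper,11pt]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[noend,linesnumbered,ruled,lined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\dist}{dist}
\newcommand{\OPT}{\mathrm{OPT}}
\SetArgSty{textnormal}

\title{Connected $k$-Center and $k$-Diameter Clustering by Greedy Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{connected $k$-center problem} and the \emph{connected $k$-diameter problem} ask for a partition of a finite metric space into $k$ clusters of small radius or diameter, each of which is connected in a given graph. Drexler, Eube, Luo, Reineccius, R\"oglin, Schmidt, and Wargalla approximate both problems within $O(\log^2 k)$ in general metrics, within $O(d^{2+1/p})$ for $L_p$-metrics in $\mathbb{R}^d$, and within $O(2^{3D})$ in doubling dimension~$D$. They arrange overlapping clusters in layers and then merge, cut and reattach them layer by layer.

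We give a short, self-contained proof of their theorem that uses no layers and never merges or cuts a cluster. The clusters grow from fixed centers by a single greedy rule, which is analyzed by a pigeonhole argument. The same proof improves the two dimension-dependent ratios to $O(d^{1+1/p})$ and $O(2^{2D})$.
\end{abstract}

\section{Introduction}

In some clustering tasks the input carries two unrelated kinds of information: a metric that measures similarity, and a graph that says which objects are neighbors. Examples are researchers in a coauthor network~\cite{Ge} and tide gauges along a coast~\cite{Drexler}. A good cluster should then be small in the metric and connected in the graph.

\begin{problem}
The input is a set $V$ of $n$ points with a metric $\dist$, an undirected \emph{connectivity graph} $G=(V,E)$, and an integer $k$. A solution is a partition of $V$ into $k$ clusters, each inducing a connected subgraph of $G$. The \emph{connected $k$-diameter problem} minimizes the largest distance between two points of one cluster. The \emph{connected $k$-center problem} also selects a center in each cluster and minimizes the largest distance from a point to its center.
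\end{problem}

\subsection*{The role of disjointness}
If clusters may overlap, a greedy algorithm approximates both problems within a factor of~$2$. With disjoint clusters, one cluster can take a vertex that another one needs in order to stay connected. The vertices that are cut off must then be served from farther away, and this effect can cascade. An approximation algorithm has to keep such cascades short.

\paragraph{Results.}
We reprove the main theorem of Drexler et al.~\cite{Drexler} in full: for both objectives, for arbitrary connectivity graphs, and by deterministic polynomial-time algorithms. The ratio for general metrics is again $O(\log^2 k)$. The ratios for $L_p$-metrics and for doubling metrics become smaller. The precise statement is Theorem~\ref{thm:main}, and its proof relies on no outside result.

\paragraph{Techniques.}
We keep the first step of~\cite{Drexler}, which finds $k$ centers whose small connected neighborhoods cover $V$. From there, the proof in~\cite{Drexler} builds a \emph{well-separated partition} of the centers, consisting of several layers of mutually distant groups. It merges clusters within each group, cuts spanning trees of the merged clusters into pieces, and attaches the pieces to clusters of earlier layers. An induction over the layers bounds the accumulated error.

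We replace all of this by one rule. Every center is placed in a set that we call its \emph{cell}. We then repeatedly let a cluster take an adjacent unassigned vertex, always choosing the cluster and the vertex so that the vertex is as close as possible to the cell of that cluster. Disjointness and connectivity are automatic, and the cost is bounded in one paragraph (Lemma~\ref{lem:grow}).

Cells need not be separated from each other or sorted into layers, so they are also easier to find. In $\mathbb{R}^d$ the ordinary grid replaces a colored brick tiling built by induction on $d$. In doubling metrics an ordinary net suffices, without the local search and the coloring of~\cite{Drexler}. In general metrics we still grow balls, but in a single pass.

\subsection*{Related work.}

\paragraph{Related work on connected clustering.}
Ge et al.~\cite{Ge} introduced the connected $k$-center problem. Drexler et al.~\cite{Drexler} refuted a constant ratio claimed there and proved the theorem considered here. Eube and R\"oglin~\cite{ER} showed that a ratio of $o(\log^* k)$ is NP-hard to achieve for connected $k$-center, and they list $O(\log^2 k)$ as the best known guarantee. We know of no earlier proof of this guarantee other than the one in~\cite{Drexler}. Our Lemma~\ref{lem:centers} is the algorithm of Hochbaum and Shmoys~\cite{HS}, as adapted to connected clusters in~\cite{Ge,Drexler}.

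Growing connected clusters from seeds is an old idea. It underlies seeded region growing in image segmentation~\cite{AB}, the NetScan heuristic of~\cite{Ge}, and the randomized cluster aggregation algorithm of Busch et al.~\cite{Busch}. What we add is that distances are measured to a shared cell instead of the seed, together with the analysis that this makes possible.

\paragraph{Related work on partitions of metric spaces.}
As noted in~\cite{Drexler}, well-separated partitions are closely related to the graph decompositions of Linial and Saks~\cite{LS}. Our cells are a relaxation of the \emph{sparse partitions} of Jia et al.~\cite{Jia}, which build on the sparse covers of Awerbuch and Peleg~\cite{AP}; see Filtser~\cite{FilSparse} for an overview. Up to constants, Lemmas~\ref{lem:general} and~\ref{lem:doubling} are known from~\cite{AP,Jia}, and we include short direct proofs. The first of these combines ball growing with the standard weight-doubling argument, familiar from Erd\H{o}s and Selfridge~\cite{ES}.

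\paragraph{Outline.}
Section~\ref{sec:overview} explains the idea and states the theorem. Section~\ref{sec:proof} contains the proof, and Section~\ref{sec:conclusions} closes with two remarks and an open question.

\section{Overview and Main Result}\label{sec:overview}

We assume that $G$ has at most $k$ components and that $k<n$, since otherwise the instance is infeasible or trivial. We regard $V$ as a subset of a metric space $(X,\dist)$, where possibly $X=V$, and write $B(x,\rho)$ for the closed ball of radius $\rho$ around $x$. For nonempty $F\subseteq X$ let $\dist(x,F)=\inf_{z\in F}\dist(x,z)$. The triangle inequality gives
\begin{equation}\label{eq:lipschitz}
  |\dist(x,F)-\dist(y,F)|\le \dist(x,y).
\end{equation}
The \emph{doubling dimension} of $X$ is the least integer $D$ such that every ball can be covered by $2^D$ balls of half its radius.

\paragraph{One analysis for both objectives.}
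Throughout, $\OPT$ is the optimal value of the connected $k$-\emph{diameter} problem. The optimal radius is at least $\OPT/2$, and the radius of a cluster around any of its points is at most its diameter. So a solution of diameter at most $\alpha\cdot\OPT$ is also a $2\alpha$-approximation for connected $k$-center, and it suffices to bound diameters.

\paragraph{Why greedy growth works.}
Suppose that $V$ is covered by connected sets $T_u$ of radius $r$ around the centers $u$, and let $F_c$ be the cell of the center $c$. Think of a rising threshold $t$: at time $t$, the cluster of $c$ may take adjacent unassigned vertices within distance $t$ of $F_c$. This cluster can be stuck in the middle of $T_u$ only while $t$ is within $r$ of $\dist(u,F_c)$, which is a time window of length $2r$. At any time outside all these windows no cluster is stuck in $T_u$, and so all of $T_u$ has been assigned. There could be $k$ different windows, but centers that share a cell also share their window. We therefore look for cells of small diameter such that each $u$ has only a few early windows.

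\begin{theorem}\label{thm:main}
The connected $k$-diameter problem with disjoint clusters has a deterministic polynomial-time approximation algorithm with ratio
\begin{enumerate}[label=(\alph*)]
\item $8(1+\lfloor\log_2 k\rfloor)^2$ for general metrics,
\item $6(2d+1)\,d^{1/p}$ for the $L_p$-metric in $\mathbb{R}^d$, where $1\le p\le\infty$, and
\item $8\cdot 2^{2D}$ for metrics of doubling dimension $D$.
\end{enumerate}
The same holds for the connected $k$-center problem with disjoint clusters, with each ratio doubled.
\end{theorem}

Table~\ref{table} compares these bounds with the earlier ones.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
Metric & Drexler et al.~\cite{Drexler} & Theorem~\ref{thm:main} & Cells come from\\
\midrule
general & $O(\log^2 k)$ & $O(\log^2 k)$ & ball growing\\
$L_p$ in dimension $d$ & $O(d^{2+1/p})$ & $O(d^{1+1/p})$ & a grid\\
doubling dimension $D$ & $O(2^{3D})$ & $O(2^{2D})$ & a net\\
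\bottomrule
\end{tabular}
\caption{Approximation ratios for both objectives with disjoint clusters.}\label{table}
\end{table}

\section{Connected Clustering by Greedy Growth}\label{sec:proof}

The algorithm chooses centers, gives each center a cell, and grows the clusters. Only the choice of the cells depends on the type of the metric, so we discuss it last.

\subsection{Choosing the Centers}

\begin{lemma}\label{lem:centers}
In polynomial time one can find a number $r$ with $0<r\le\OPT$, a set $C\subseteq V$ of $k$ centers, and sets $T_c$ $(c\in C)$ with union $V$, such that each $T_c$ is connected in $G$ and $c\in T_c\subseteq B(c,r)$.
\end{lemma}
\begin{proof}
For a given $r\ge0$, repeat the following while some vertex $c$ is uncovered: make $c$ a center, and cover the component $T_c$ of $c$ in $G[V\cap B(c,r)]$. If $r=\OPT$, then $T_c$ contains the whole cluster of $c$ in a fixed optimal solution. In that case the centers come from different optimal clusters, so there are at most $k$ of them.

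Since $\OPT$ is a distance between two points of $V$, we try all these distances and keep the smallest $r$ that gives at most $k$ centers. Then $r\le\OPT$, and $r>0$ because $k<n$. If there are fewer than $k$ centers, we add arbitrary further centers $c$ with $T_c=\{c\}$.
\end{proof}

From now on, $r$, $C$ and the sets $T_c$ are fixed. The sets $T_c$ may overlap. They are used only in the analysis.

\subsection{Growing the Clusters}

\begin{definition}\label{def:sparse}
A \emph{cell} for a center $c$ is a set $F_c\subseteq X$ that contains $c$. Several centers may have the same cell. For an integer $m\ge1$, the cells $(F_c)_{c\in C}$ are \emph{$m$-sparse} if, for every $u\in C$, the distances $\dist(u,F_c)$ with $c\in C$ take at most $m$ different values in $[0,2mr]$.
\end{definition}

\begin{algorithm}[ht]
\caption{\textsc{GrowClusters}}\label{alg:grow}
\KwIn{graph $G$, metric $\dist$, centers $C$, cells $(F_c)_{c\in C}$}
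$K_c\gets\{c\}$ for all $c\in C$\;
\While{some vertex is unassigned, i.e., lies in no cluster $K_c$}{
  among all pairs $(c,y)$ such that $y$ is unassigned and has a neighbor in $K_c$, choose one whose \emph{price} $\dist(y,F_c)$ is smallest\;
  $K_c\gets K_c\cup\{y\}$\;
}
\KwOut{clusters $(K_c)_{c\in C}$}
\end{algorithm}

\begin{lemma}\label{lem:grow}
Algorithm~\ref{alg:grow} partitions $V$ into $k$ connected clusters. If the cells are $m$-sparse, then $\dist(v,F_c)\le(2m-1)r$ for all $c\in C$ and $v\in K_c$.
\end{lemma}
\begin{proof}
Each $T_u$ is connected and contains the assigned vertex $u$. Hence, at any time,
\begin{itemize}
\item[$(*)$] if $T_u$ contains an unassigned vertex, then it contains adjacent vertices $x$ and $y$ such that $x$ is assigned and $y$ is not.
\end{itemize}
As the sets $T_u$ cover $V$, the algorithm always finds a pair. The clusters are disjoint and connected by construction.

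Suppose that some vertex $v$ is added at a price above $(2m-1)r$, and choose $u\in C$ with $v\in T_u$. For $t\in\{r,3r,\ldots,(2m-1)r\}$, consider the moment just before the first step whose price exceeds $t$. Then $v$ is still unassigned, so $(*)$ gives adjacent $x,y\in T_u$ with $x$ in some cluster $K_c$ and $y$ unassigned. We have
\[
  \dist(x,F_c)\le t<\dist(y,F_c).
\]
The first inequality holds because $x=c$ or $x$ was added in an earlier step. The second holds because $(c,y)$ is available and even the cheapest available pair has price above $t$. Both $x$ and $y$ are within distance $r$ of $u$, so~\eqref{eq:lipschitz} yields $\dist(u,F_c)\in(t-r,t+r]$. The $m$ choices of $t$ give $m$ disjoint subintervals of $(0,2mr]$, each containing the distance from $u$ to some cell. Together with $\dist(u,F_u)=0$ these are $m+1$ different values, so the cells are not $m$-sparse.
\end{proof}

The triangle inequality now gives the following bound.

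\begin{corollary}\label{cor:diameter}
Let $R=2mr$. If the cells are $m$-sparse and have diameter at most $\Delta$, then every cluster computed by Algorithm~\ref{alg:grow} has diameter at most $\Delta+2R$.
\end{corollary}

Algorithm~\ref{alg:grow} takes $n-k$ steps. All cells below are subsets of $C$ or axis-parallel cubes, so prices are easy to compute and the running time is polynomial.

\subsection{Finding Sparse Cells}

\subsubsection{Sparse Cells in General Metrics}

\begin{lemma}\label{lem:general}
Let $m=1+\lfloor\log_2k\rfloor$ and $R>0$. In polynomial time one can partition $C$ into cells of diameter at most $(4m-2)R$ such that every center is within distance $R$ of at most $m$ cells.
\end{lemma}
\begin{proof}
Give every center weight $1$, and write $w(A)$ for the current total weight of a set $A$. While there is a center $z$ of positive weight, perform the following round. Put $B_i=C\cap B(z,iR)$, and let $j\ge0$ be the least integer with $w(B_{2j+2})\le 2w(B_{2j})$.
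\begin{enumerate}[label=(\roman*)]
\item The centers in $B_{2j+1}$ that have no cell yet, if there are any, form a new cell.
\item The weights in $B_{2j}$ are set to $0$, and the weights in $B_{2j+2}\setminus B_{2j}$ are doubled.
\end{enumerate}
Each round sets the weight of $z$ to $0$. So after at most $k$ rounds every center has weight $0$, and hence a cell. A round changes the total weight by $w(B_{2j+2})-2w(B_{2j})\le0$, so the total weight never exceeds $k$.

At the start of a round we have $w(B_0)\ge1$, and the minimality of $j$ gives $2^j\le w(B_{2j})\le k$. Thus $j\le m-1$, and the new cell has diameter at most $2(2j+1)R\le(4m-2)R$.

Now fix $u\in C$. In the round in which its weight drops to $0$ we have $u\in B_{2j}$, so by the end of that round all centers within distance $R$ of $u$ have a cell. Therefore a cell within distance $R$ of $u$ can only be created in a round that $u$ enters with positive weight. In such a round $u\in B_{2j+2}$, so its weight is doubled or set to $0$. The former happens at most $m-1$ times because the weight stays at most $k$, and the latter happens once.
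\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Apply Lemma~\ref{lem:general} with $R=2mr$, and let $F_c$ be the cell containing $c$. These cells are $m$-sparse. By Corollary~\ref{cor:diameter}, all clusters have diameter at most $4mR=8m^2r\le 8m^2\cdot\OPT$.
\end{proof}

\subsubsection{Sparse Cells in \texorpdfstring{$L_p$}{Lp}-Metrics}

A point of $\mathbb{R}^d$ can be close to exponentially many cubes of a grid. But Definition~\ref{def:sparse} counts only different distances, and in the $L_\infty$-metric there are few of these.

\begin{lemma}\label{lem:grid}
Let $R>0$ and $u\in\mathbb{R}^d$. The $L_\infty$-distances from $u$ to the cubes $Ra+[0,R]^d$ with $a\in\mathbb{Z}^d$ take at most $2d+1$ different values in $[0,R]$.
\end{lemma}
\begin{proof}
Each such distance is $0$ or has the form $|u_i-bR|$ for a coordinate $i$ and an integer $b$. For fixed $i$, at most two integers $b$ satisfy $0<|u_i-bR|\le R$, one with $bR<u_i$ and one with $bR>u_i$.
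\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
We run the entire algorithm, including Lemma~\ref{lem:centers}, in the $L_\infty$-metric. Since $\|x\|_\infty\le\|x\|_p$, the resulting $r$ is at most the optimal $L_p$-diameter. Put $m=2d+1$ and $R=2mr$, and let $F_c$ be a cube from Lemma~\ref{lem:grid} that contains $c$. These cells are $m$-sparse and have $L_\infty$-diameter $R$. By Corollary~\ref{cor:diameter}, all clusters have $L_\infty$-diameter at most $3R=6(2d+1)r$. Since $\|x\|_p\le d^{1/p}\|x\|_\infty$, their $L_p$-diameter is at most $6(2d+1)\,d^{1/p}\,r$.
\end{proof}

\subsubsection{Sparse Cells in Doubling Metrics}

\begin{lemma}\label{lem:doubling}
Let $X$ have doubling dimension $D$, and let $R>0$. In polynomial time, and without knowing $D$, one can partition $C$ into cells of diameter at most $2R$ such that every center is within distance $R$ of at most $2^{2D}$ cells.
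\end{lemma}
\begin{proof}
Greedily choose a maximal set $N\subseteq C$ whose pairwise distances exceed $R$. Map each center to a point of $N$ within distance $R$, and let the centers with the same image form a cell. If a cell is within distance $R$ of $u$, then its point of $N$ lies in $B(u,2R)$. This ball is covered by $2^{2D}$ balls of radius $R/2$, and each of them contains at most one point of $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
For $m=1,2,\ldots$ apply Lemma~\ref{lem:doubling} with $R=2mr$, and stop as soon as the cells are $m$-sparse. This condition can be checked directly. It holds for $m=2^{2D}$ by the lemma and trivially for $m=k$, so we stop with $m\le\min\{2^{2D},k\}$. By Corollary~\ref{cor:diameter}, all clusters have diameter at most $4R=8mr\le8\cdot2^{2D}\cdot\OPT$.
\end{proof}

The statements for connected $k$-center follow from the comparison of the two objectives in Section~\ref{sec:overview}. This completes the proof of Theorem~\ref{thm:main}.

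\section{Conclusions and Open Problems}\label{sec:conclusions}

All three guarantees of~\cite{Drexler} follow from one greedy rule and one counting argument. We end with two remarks that are not needed for Theorem~\ref{thm:main}.

First, the bound in Lemma~\ref{lem:grow} cannot be improved. The lower-bound instance $I(m)$ of~\cite{Drexler} is covered by connected sets of radius $r=1$ around centers whose mutual distances are $0,2,\ldots,2m-2$. The cells $F_c=\{c\}$ are therefore $m$-sparse, and it is shown in~\cite{Drexler} that every solution with these centers has radius at least $2m-1$.

Second, other known covers can serve as a source of cells. For doubling dimension $D\ge2$ and any $R>0$, Filtser~\cite[Theorem~2]{FilPadded} constructs in expected polynomial time a family of sets of diameter $O(DR)$ such that every ball of radius $R$ lies in one of the sets and every point lies in at most $m=O(D\log D)$ of them. Take $R=2mr$, choose such a set $S_c\supseteq B(c,R)$ for each center $c$, and let the centers with the same choice form a cell. Then $\dist(u,F_c)\le R$ implies $u\in S_c$, so the cells are $m$-sparse. Corollary~\ref{cor:diameter} thus gives a randomized $O(D^2\log D)$-approximation.

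For general metrics, one logarithm in the ratio comes from the number of nearby cells and the other from their diameter. It remains open whether a ratio of $o(\log^2k)$ can be achieved.

\end{document}
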